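# Hardy–Sobolev–Maz'ya Inequalities with the Hyperbolic Radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benguria, Frank and Loss asked for which domains of $\mathbb R^n$, $n\ge3$, the Hardy–Sobolev–Maz'ya inequality keeps its half space constants when it is written in terms of the hyperbolic or the harmonic radius. We show that a single smooth nonumbilic boundary point makes it fail, for the hyperbolic radius in every dimension and for the harmonic radius in dimension three. In these cases, balls are the only bounded domains with smooth connected boundary on which it holds. With a smaller Sobolev constant, depending only on $n$, the inequality with the hyperbolic radius holds in every convex domain.

**Résumé.** Nous montrons que, parmi les domaines bornés à bord lisse et connexe, seules les boules vérifient l'inégalité de Hardy–Sobolev–Maz'ya écrite avec le rayon hyperbolique et les constantes du demi-espace. Il en va de même pour le rayon harmonique en dimension trois.

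## 1 Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a domain whose complement has interior points. We write $d(x)=\operatorname{dist}(x,\partial\Omega)$, $p=\frac{2n}{n-2}$ and $m=n-1$. We denote by $C_n$ the best constant in Maz'ya's inequality [M],

$$\int_{\mathbb R^n_+}|\nabla u|^2dx-\int_{\mathbb R^n_+}\frac{u^2}{4x_n^2}\,dx\ \ge\ C_n\Big(\int_{\mathbb R^n_+}|u|^pdx\Big)^{2/p},\qquad u\in C_0^\infty(\mathbb R^n_+).\tag{1.1}$$

The function $2x_n$ has two conformally covariant analogues in $\Omega$; see [LN], [BF]. The *hyperbolic radius* is $R=w^{-2/(n-2)}$, where $w$ is the maximal solution of $\Delta w=n(n-2)w^{p-1}$. It satisfies

$$R\,\Delta R=\frac n2\big(|\nabla R|^2-4\big).\tag{1.2}$$

The *harmonic radius* is defined by the expansion $G(x,y)=|x-y|^{2-n}-R(y)^{2-n}+o(1)$, as $x\to y$, of the Green function. Both radii increase with the domain, and a Möbius map $\Phi$ multiplies them by $|\Phi'|$.

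Benguria, Frank and Loss [BFL, Section 1] posed the following problem. With $R$ either of the two radii, for which domains is it true that

$$\int_\Omega|\nabla u|^2dx-\int_\Omega\frac{u^2}{R^2}\,dx\ \ge\ C_n\Big(\int_\Omega|u|^pdx\Big)^{2/p},\qquad u\in C_0^\infty(\Omega)\ ?\tag{1.3}$$

Since $R\le2d$, a positive answer for convex domains would imply the conjecture of Tertikas and Tintarev [TT], that (1.1) extends to them with $d$ in place of $x_n$. This route to the conjecture is proposed in [BFL].

We call $x_0\in\partial\Omega$ *smooth* if, near $x_0$, the domain is one side of a $C^\infty$ hypersurface. Such a point is *umbilic* if all its principal curvatures are equal. Our main result says that (1.3) is rigid.

**Theorem 1.1.** *Suppose that $\Omega$ has a smooth boundary point which is not umbilic.*

*(i) If $n\ge3$ and $R$ is the hyperbolic radius, then (1.3) is false.*

*(ii) If $n=3$ and $R$ is the harmonic radius, then (1.3) is false.*

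*Consequently, in both cases, a bounded domain with smooth connected boundary satisfies (1.3) if and only if it is a ball.*

Nothing is assumed in (i) and (ii) about the rest of the boundary. In particular (1.3) fails for every ellipsoid other than a ball, so the conjecture of [TT] cannot be reached in this way.

For convex domains, only the value of the Sobolev constant is at fault. The relevant condition on the hyperbolic radius is

$$-\Delta R\ge0\quad\text{in }\Omega.\tag{C}$$

**Theorem 1.2.** *Let $R$ be the hyperbolic radius, and suppose that $\Omega$ is convex or satisfies (C). Then, with a constant $c(n)>0$ depending only on $n$,*

$$\int_\Omega|\nabla u|^2dx-\int_\Omega\frac{u^2}{R^2}\,dx\ \ge\ c(n)\Big(\int_\Omega|u|^pdx\Big)^{2/p},\qquad u\in C_0^\infty(\Omega).$$

To our knowledge, (1.3) had been decided only for balls and their Möbius images, where it is equivalent to (1.1) [BFL]. The same paper shows that $C_3$ is the Sobolev constant, while for $n\ge4$ the constant $C_n$ is attained [TT]. With $2d$ in place of $R$, Filippas, Maz'ya and Tertikas [FMT] proved the inequality in bounded $C^2$ domains with $-\Delta d\ge0$, with a constant depending on the domain. Frank and Loss [FL] obtained a dimensional constant for convex domains, and Theorem 1.2 enlarges the Hardy weight in that result. For Hardy–Sobolev inequalities without the subtracted Hardy term, and their relation to the harmonic radius, see [SW].

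Two cases of the problem are not decided here: the harmonic radius for $n\ge4$, and domains with no smooth nonumbilic point, such as polyhedra and spherical shells.

Both proofs start from the method of [FMT]. One divides $u$ by the square root of the distance, which replaces the critical Hardy term by a weighted Dirichlet integral and a curvature term. Theorem 1.2 then follows their passage from an $L^1$ to an $L^2$ inequality. For Theorem 1.1 the same substitution lets us expand the functional at a boundary point, although its two terms diverge separately.

Concentration at a nonumbilic point goes back to Escobar [E], and the addition of a first order correction to Marques [Mq]. The use of a Green function for $n=3$ is due to Schoen [S]; see also [D]. The main difficulty is the sign of the second order term, because for $n\ge4$ the extremal of (1.1) is not known explicitly. We reduce this sign to a comparison between the normal and tangential variances of a density built from the extremal; see Lemma 4.4.

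Section 2 contains the proof of Theorem 1.2. In Section 3 we estimate the two radii near a boundary point, and in Section 4 we study the extremal of (1.1). Theorem 1.1 is proved in Section 5 for $n\ge4$ and in Section 6 for $n=3$.

## 2 Weighted inequalities involving the hyperbolic radius

In this section $R$ is the hyperbolic radius and $\vartheta=4-|\nabla R|^2$. By (1.2), condition (C) says that $0\le\vartheta\le4$. We begin with the $L^1$ inequality.

**Lemma 2.1.** *Assume (C) and let $a>0$. There is $c=c(a,n)>0$ such that, for all nonnegative $w\in C^1_0(\Omega)$,*

$$c\,\|R^aw\|_{L^{n/(n-1)}}\le\int_\Omega R^a|\nabla w|\,dx+\int_\Omega R^{a-1}\vartheta\,w\,dx .$$

*Proof:* Since $|\nabla R|\le2$, the Gagliardo–Nirenberg inequality bounds the norm on the left by a multiple of $\int R^a|\nabla w|+2a\int R^{a-1}w$. By (1.2),

$$\operatorname{div}(R^a\nabla R)=R^{a-1}\big(4a-(a+\tfrac n2)\vartheta\big).$$

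Testing this identity with $w$ gives

$$4a\int R^{a-1}w\le2\int R^a|\nabla w|+(a+\tfrac n2)\int R^{a-1}\vartheta w,$$

which completes the proof. $\square$

If $\Omega$ is bounded and smooth, then $R\in C^3(\overline\Omega)$, with $R=0$ and $|\nabla R|=2$ on $\partial\Omega$; see [ACF], [Mz]. Let $H$ be the sum of the principal curvatures, positive for a ball, and let $\partial_t$ be the inner normal derivative. On the boundary $\Delta R=R_{tt}-2H$, while differentiating (1.2) gives $\Delta R=nR_{tt}$. Hence

$$R_{tt}=-\frac{2H}{m},\qquad \Delta R=-\frac{2nH}{m}\qquad\text{on }\partial\Omega.\tag{2.1}$$

The next fact is known (compare [BF], [HS]), and we include its short proof.

**Lemma 2.2.** *A smooth bounded domain with $H\ge0$ satisfies (C).*

*Proof:* Taking the Laplacian of (1.2) we find

$$R\,\Delta(\Delta R)-(n-2)\nabla R\cdot\nabla\Delta R=n|\nabla^2R|^2-(\Delta R)^2\ge0.$$

Now use the maximum principle and (2.1). $\square$

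*Proof of Theorem 1.2:* Assume first (C), and put $u=R^{1/2}v$. An integration by parts and (1.2) give

$$\int_\Omega\Big(|\nabla u|^2-\frac{u^2}{R^2}\Big)dx=\int_\Omega R|\nabla v|^2dx+\frac{n-1}4\int_\Omega\frac{\vartheta}{R}\,v^2dx.\tag{2.2}$$

We apply Lemma 2.1 with $a=\frac{n-1}{n-2}$ and $w=|v|^{2a}$. Since $R^aw=|u|^{2a}$ and $2a=1+\frac p2$, it reads

$$c\,\|u\|_p^{1+p/2}\le\int_\Omega|u|^{p/2}\big(2aR^{1/2}|\nabla v|+R^{-1/2}\vartheta|v|\big)dx .$$

The Cauchy–Schwarz inequality, $\vartheta^2\le4\vartheta$ and (2.2) give the result.

If $\Omega$ is convex, choose a smooth bounded convex subdomain containing the support of $u$. It satisfies (C) by Lemma 2.2, and its hyperbolic radius is at most $R$. $\square$

## 3 Estimates near a boundary point

Let $x_0$ be a smooth nonumbilic point. From now on we assume that (1.3) holds for functions supported near $x_0$, and we look for a contradiction.

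We first normalize the domain. Let $\Sigma$ be the sphere or hyperplane tangent to $\partial\Omega$ at $x_0$ with the same mean curvature. The difference of the two second fundamental forms is nonzero and trace free, so $\Sigma$ contains a point outside $\overline\Omega$. Inversion about that point preserves (1.3), makes $\Omega$ bounded and turns $\Sigma$ into a hyperplane. We then enlarge $\Omega$ away from $x_0$ to a smooth bounded domain, which only increases $R$.

After a similarity we may therefore assume that $\Omega$ is smooth and bounded, that $x_0=0$ with inner normal $e_n$, and that the second fundamental form $h$ at $0$ satisfies

$$\operatorname{tr}h=0,\qquad |h|^2=1 .$$

Let $\bar x$ be the boundary point nearest to $x$. As $x\to0$,

$$-\Delta d=H(\bar x)+(1+o(1))\,d.\tag{3.1}$$

All that we need about $R$ is an estimate of the form

$$\frac1{R(x)}\ge\frac1{2d}+\frac{H(\bar x)}{4m}+\Big(\frac\kappa2-o(1)\Big)d,\qquad x\to0.\tag{3.2}$$

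**Lemma 3.1.** *The hyperbolic radius satisfies (3.2) with $\kappa=\frac1{3(n-2)}$.*

*Proof:* By (2.1) and Taylor's formula,

$$R=2d-\frac{H(\bar x)}md^2-(2\kappa+o(1))d^3$$

for some number $\kappa$. On the normal through $0$, (3.1) gives $\Delta R=-(12\kappa+2)d+o(d)$, and $|\nabla R|^2-4=-24\kappa d^2+o(d^2)$. Substituting in (1.2) we get $6\kappa+1=3n\kappa$. $\square$

**Lemma 3.2.** *For $n=3$, the harmonic radius satisfies (3.2) with $\kappa=\frac5{16}$.*

*Proof:* Let $y\to0$. Use Cartesian coordinates centered at $\bar y$ in which $y=(0,d)$. In a neighborhood of fixed size the boundary is a graph $x_3=\varphi(x')$, with $\varphi=O(|x'|^2)$. Set

$$y^*=(0,-d)\notin\overline\Omega,\qquad G_0=|x-y|^{-1}-|x-y^*|^{-1},$$

and let $w$ be the harmonic function equal to $G_0$ on $\partial\Omega$. Then $G=G_0-w$ and $R(y)^{-1}=(2d)^{-1}+w(y)$. With $\nu$ the inner normal, Green's formula gives

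$$4\pi w(y)=\int_{\partial\Omega}G_0\,\partial_\nu G_0\,dS+\int_\Omega|\nabla w|^2dx.\tag{3.3}$$

Put $\varrho=(|x'|^2+d^2)^{1/2}$. The function $G_0$ is odd in $x_3$, and its derivatives of order $j$ are $O(d\varrho^{-2-j})$ for $|x_3|\le\varrho/2$. Hence, on the graph,

$$G_0=2d\varphi\varrho^{-3}+O(d\varrho),\qquad \partial_\nu G_0\,dS=\big(2d\varrho^{-3}+O(d\varrho^{-1})\big)dx' .$$

The rest of the boundary contributes $O(d^2)$ to the first integral in (3.3), and the cubic part of $\varphi$ integrates to zero. This integral therefore equals

$$H(\bar y)\int_{\mathbb R^2}\frac{d^2|x'|^2}{\varrho^6}\,dx'+O(d^2|\log d|)=\frac\pi2H(\bar y)+o(d).$$

For the second integral consider $z_y(x)=w(dx',\,dx_3+\varphi(dx'))$. On any bounded subset of $\mathbb R^3_+$, its Dirichlet integral is at most $(1+o(1))d^{-1}\int_\Omega|\nabla w|^2$. Its boundary values converge locally uniformly to

$$z(x')=h(x',x')(1+|x'|^2)^{-3/2}.$$

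The Fourier transform of $(1+|x'|^2)^{-3/2}$ is $2\pi e^{-|\xi|}$. Since $h$ is trace free,

$$\hat z(\xi)=-2\pi\,h(\theta,\theta)\,(1+|\xi|^{-1})\,e^{-|\xi|},\qquad\theta=\xi/|\xi| .$$

By weak lower semicontinuity and the Dirichlet principle,

$$\liminf_{y\to0}\frac1d\int_\Omega|\nabla w|^2dx\ge\frac1{4\pi^2}\int_{\mathbb R^2}|\xi||\hat z|^2d\xi=\frac\pi2\int_0^\infty(1+r)^2e^{-2r}dr=\frac{5\pi}8 .$$

Thus $w(y)\ge\frac18H(\bar y)+(\frac5{32}-o(1))d$. $\square$

We now substitute $u=d^{1/2}v$. The left side of (1.3) becomes $\int(d|\nabla v|^2+Wv^2)\,dx$, where by (3.1) and (3.2)

$$W=-\frac{\Delta d}2+\frac1{4d}-\frac d{R^2}\le\Big(\frac12-\frac1{4m}\Big)H(\bar x)+\frac{1-\kappa}2\,d+o(d).$$

We replace $W$ by this upper bound and pass to the dilated domain $\varepsilon^{-1}\Omega$. There we use Fermi coordinates $x=(x',t)$, in which $t$ is the distance to the boundary and $x'$ are normal coordinates on the boundary. Let $g$ be the Euclidean metric in these coordinates. For some $\delta>0$ and all $v$ supported in $|x|\le\delta/\varepsilon$, we obtain

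$$J_\varepsilon[v]\ge C_nN_\varepsilon[v]^{2/p},\tag{3.4}$$

where

$$J_\varepsilon[v]=\int_{\mathbb R^n_+}\big(t|\nabla v|_g^2+W_\varepsilon v^2\big)\sqrt g\,dx,\qquad N_\varepsilon[v]=\int_{\mathbb R^n_+}t^{p/2}|v|^p\sqrt g\,dx,$$

$$W_\varepsilon=\varepsilon^2\Big(L_1(x')+\frac{1-\kappa}2\,t+|x|\,\omega(\varepsilon|x|)\Big).\tag{3.5}$$

Here $L_1$ is linear, $\omega$ is bounded, and $\omega(r)\to0$ as $r\to0$.

Inequality (3.4) extends to Lipschitz functions $v$ which do not vanish at $t=0$. Indeed, $W_\varepsilon$ is bounded, and a cutoff $\eta_j$ which is linear in $\log t$ on $[j^{-2},j^{-1}]$ satisfies $\int t\,\eta_j'^2\,dt\to0$.

Write $s=|x'|$, $\theta=x'/s$ and $\nabla'=\nabla_{x'}$. The metric of a parallel hypersurface is the boundary metric composed with $(1-tS)^2$, where $S$ is the shape operator. By the Gauss equation, the Ricci tensor of the boundary at $0$ is $-\varepsilon^2h^2$. This gives the usual expansions

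$$\sqrt g=1+\varepsilon^2\Big(\frac{|hx'|^2}6-\frac{t^2}2+tL_2(x')\Big)+O(\varepsilon^3|x|^3),\tag{3.6}$$

$$|\nabla v|_g^2=|\nabla v|^2+2\varepsilon t\,h(\nabla'v,\nabla'v)+O(\varepsilon^2|x|^2|\nabla v|^2),\tag{3.7}$$

with $L_2$ linear. If $v=v(s,t)$, the Gauss lemma shows that the last term of (3.7) equals

$$\varepsilon^2v_s^2\big(3t^2|h\theta|^2+st\,L_3(\theta)+O(\varepsilon|x|^3)\big),\tag{3.8}$$

with $L_3$ odd.

## 4 The extremal function of the half space

In this section $n\ge4$. The constant $C_n$ is attained in the completion of $C_0^\infty(\mathbb R^n_+)$ under the left side of (1.1) [TT]. The extremal can be taken positive and, as a function on hyperbolic space, smooth and radial [MS]. After normalization it is $t^{1/2}V$, where

$$V=t^{-m/2}f(\sigma),\qquad\sigma=\frac{1+s^2+t^2}{2t},\qquad f\in C^\infty[1,\infty),$$

and

$$-\operatorname{div}(t\nabla V)=t^{p/2}V^{p-1},\qquad N_0:=\int t^{p/2}V^p=\int t|\nabla V|^2=C_nN_0^{2/p}.\tag{4.1}$$

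In terms of $f$ the equation is

$$(\sigma^2-1)f''+n\sigma f'+kf=0,\qquad k=\frac{m^2}4+f^{p-2}.\tag{4.2}$$

We put $Z=V_s/s=t^{-m/2-1}f'(\sigma)$.

**Lemma 4.1.** *We have $f^{(j)}=O(\sigma^{-m/2-j})$ for $j=0,1,2$. With $r=1+|x|$,*

$$V+r|\nabla V|+r^2|Z|+r^3|\nabla Z|\le Cr^{-m}.$$

*Proof:* The function $y(\rho)=(\sinh\rho)^{m/2}f(\cosh\rho)$ satisfies

$$y''=\Big(\frac{m(m-2)}{4\sinh^2\rho}-f^{p-2}\Big)y .$$

The energy is a multiple of $\int_0^\infty\big(y'^2+\frac{m(m-2)}{4\sinh^2\rho}y^2\big)d\rho$, so $y'\in L^2$ and $y=O(\rho^{1/2})$. The coefficient in the equation is then $O(e^{-2\rho})$. Integrating from infinity, we see that $y$ is bounded and that $y',y''=O(e^{-2\rho})$.

Hence $\gamma=\sigma^{m/2}f$ is bounded, $\gamma'=O(\sigma^{-3})$ and $\gamma''=O(\sigma^{-4})$. It remains to note that

$$V=(t\sigma)^{-m/2}\gamma,\qquad Z=(t\sigma)^{-m/2-1}\big(\sigma\gamma'-\tfrac m2\gamma\big),$$

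where $2t\sigma=1+|x|^2$ and $|\nabla\sigma|\le2\sigma^2/(1+|x|^2)$. $\square$

We use the notation

$$\langle F\rangle=\int_{\mathbb R^n_+}F\,t\,dx,\qquad\mathcal L=|\nabla V|^2-\frac2p\,t^{p/2-1}V^p .$$

Since $m\ge3$, Lemma 4.1 shows that the integrals below converge and that the integrations by parts produce no boundary terms.

**Lemma 4.2.** *For $\kappa=\frac1{3(n-2)}$,*

$$\Big\langle\frac3mt^2V_s^2+\frac{1-\kappa}2V^2+\Big(\frac{s^2}{6m}-\frac{t^2}2\Big)\mathcal L\Big\rangle=\frac2m\langle t^2V_s^2\rangle-\frac{\langle s^2V_s^2\rangle}{m(m+2)}.\tag{4.3}$$

*Proof:* Set

$$I=\langle V^2\rangle,\qquad A=\langle t^2V_s^2\rangle,\qquad B=\langle stV_sV_t\rangle,\qquad D=\langle t^2V_t^2\rangle,$$

$$K=\frac{\langle s^2V_s^2\rangle}{m+2},\qquad P=\langle t^{p/2+1}V^p\rangle .$$

We test (4.1) with $t^2V$, $t^3V_t$, $t^2sV_s$ and $s^3V_s$. This gives, in that order,

$$A+D-2I=P,\qquad D-2A=-\Big(2-\frac3n\Big)P,$$

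$$m\langle t^2\mathcal L\rangle=2A+4B,\qquad\langle s^2\mathcal L\rangle=6K .$$

The first two identities give $A=\frac23I+\frac mnP$ and $\langle t^2\mathcal L\rangle=2I+\frac2nP$. The third then yields

$$B=\frac{3m-2}6\,I.$$

Next we use the form of $V$. With $q=t(t-\sigma)=\frac12(t^2-1-s^2)$,

$$tV_t=-\frac m2V+qZ,\qquad tZ_t=-\frac{m+2}2Z+\frac qsZ_s .$$

Multiply the first relation by $sV_s$ and the second by $2s^4Z$, and apply $\langle\cdot\rangle$. We get

$$B=\frac{m^2}4I+\langle qV_s^2\rangle,\qquad\langle qV_s^2\rangle=-(m-1)K .$$

Therefore $K=\frac{3m^2-6m+4}{12(m-1)}I$. For $\kappa=\frac1{3(m-1)}$ this means that $\frac m2(1-\kappa)I-2B=-2K$. So $m$ times the left side of (4.3) equals

$$3A+\frac m2(1-\kappa)I+K-(A+2B)=2A-K.\qquad\square$$

Differentiating (4.2) gives

$$(\sigma^2-1)f'''+(n+2)\sigma f''+\frac{(n+2)k-1}{n-2}f'=0.\tag{4.4}$$

Writing (4.2) and (4.4) in divergence form and integrating from $\sigma=1$, we see that $f'<0$ and $f''>0$. We may thus define

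$$\alpha=-\frac{f'}f>0,\qquad\beta=-\frac{f''}{f'}>0,\qquad\tau=\sigma-\frac n{2\beta}.$$

For an extremal of the ordinary Sobolev inequality, $\tau$ would be constant. Here the Hardy term makes it increase.

**Lemma 4.3.** *If $n\ge6$, then $\tau$ is strictly increasing.*

*Proof:* Let $z=\sigma^2-1$ and $E=z(\beta'+\frac2n\beta^2)$. Then $E(1)=0$ and $\tau'=nE/(2z\beta^2)$. Equations (4.2) and (4.4) read

$$z\beta=n\sigma-\frac k\alpha,\qquad z\beta'=z\beta^2-(n+2)\sigma\beta+\frac{(n+2)k-1}{n-2}.$$

It follows that

$$E=\frac{n+2}n\,k\Theta-\frac1{n-2},\qquad\text{where }\Theta=\frac n{n-2}-\frac\beta\alpha .$$

Since $\alpha'=\alpha^2-\alpha\beta$, we have

$$\Theta'=\frac{n-2}n\beta\Theta-\frac E{z\alpha},\qquad k'=-\frac{4\alpha}{n-2}f^{p-2}.$$

Using $\frac{n-2}n\beta=\alpha\big(1-\frac{n-2}n\Theta\big)$ we obtain

$$\frac n{n+2}E'=\alpha\Theta\Big(\frac{m^2}4+\frac{n-6}{n-2}f^{p-2}-\frac{n-2}n\,k\Theta\Big)-\frac{kE}{z\alpha}.$$

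At a point $\sigma>1$ where $-\frac1{n-2}<E\le0$, we have $0<\frac{n-2}nk\Theta\le\frac1{n+2}$, and hence $E'>0$. Since $E(1)=0$, this prevents $E$ from becoming negative. It then also excludes a zero in $(1,\infty)$. Thus $E>0$ there. $\square$

We can now compare the two variances. For $\chi\in\mathbb R$ let

$$\Gamma(\chi)=\big\langle V_s^2\,\big(s^2-(m+2)(t-\chi)^2\big)\big\rangle .$$

Put $\mu=tZ^2=t^{-n}f'(\sigma)^2$, and consider the finite positive measure $d\Pi=2\beta\mu s^4t^{-1}dx$. Direct differentiation gives

$$\mu_s=-\frac{2\beta\mu}t\,s,\qquad\mu_t=-\frac{2\beta\mu}t\,(t-\tau).\tag{4.5}$$

**Lemma 4.4.** *(a) If $4\le n\le6$, then $\Gamma(1)\ge0$.*

*(b) If $n\ge7$, then $\Gamma(\chi)>0$ for some $\chi$.*

*Proof:* We use the variables $\sigma$ and $\ell=\log t$. With $w=(\sigma-\cosh\ell)_+$ we have $s^2=2tw$ and $(t-1)^2=2t(\cosh\ell-1)$. After integration in $\theta$, the volume element is a multiple of $s^{m-2}t^2\,d\ell\,d\sigma$.

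(a) Adding the contributions of $\ell$ and $-\ell$, we see that $\Gamma(1)$ is an integral in $\sigma$, with positive weight, of

$$\int_0^\infty w^{m/2}\big(w-(m+2)(\cosh\ell-1)\big)\cosh\tfrac{(m-4)\ell}2\,d\ell=\int_0^\infty\partial_\ell\Big(2w^{\frac{m+2}2}\sinh\tfrac\ell2\Big)\,\frac{\cosh\frac{(m-4)\ell}2}{\cosh\frac\ell2}\,d\ell .$$

For $3\le m\le5$ the last quotient is nonincreasing. An integration by parts shows that the integral is nonnegative.

(b) By (4.5), integrating by parts in $t$ and in $s$ respectively,

$$\langle s^2V_s^2\rangle=\int(t-\chi)(t-\tau)\,d\Pi,\qquad(m+2)\langle(t-\chi)^2V_s^2\rangle=\int(t-\chi)^2d\Pi .$$

Let $\chi$ be the mean of $t$ with respect to $\Pi$, and let $\bar t(\sigma)$ be its conditional mean given $\sigma$. Then

$$\Gamma(\chi)=\int(t-\chi)(\chi-\tau)\,d\Pi=-\int\big(\bar t(\sigma)-\chi\big)\,\tau(\sigma)\,d\Pi.\tag{4.6}$$

Given $\sigma$, the density of $\ell$ is proportional to $w^{(m+2)/2}e^{-(m-2)\ell/2}$. So $\bar t(\sigma)$ is the average over $\ell>0$ of

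$$\cosh\tfrac{(m-4)\ell}2\Big/\cosh\tfrac{(m-2)\ell}2$$

with the weight $w^{(m+2)/2}\cosh\frac{(m-2)\ell}2$. The averaged function is strictly decreasing in $\ell$. For $\sigma_1<\sigma_2$, the weight at $\sigma_1$ divided by the weight at $\sigma_2$ is nonincreasing in $\ell$ and not constant. By Chebyshev's integral inequality, $\bar t$ is strictly decreasing.

Since $\tau$ is strictly increasing by Lemma 4.3, the same inequality shows that (4.6) is positive. $\square$

## 5 The sharp inequality for $n\ge4$

*Proof of Theorem 1.1 for $n\ge4$:* Let

$$\psi=\tfrac12(t-\chi)+\zeta(s,t),$$

where $\chi\in\mathbb R$ and $\zeta$ is smooth with compact support in $\{s>0,\ t>0\}$. Both will be chosen at the end. Let $\eta$ be a radial cutoff, equal to $1$ near the origin and supported in $|x|\le\delta$. We test (3.4) with

$$v_\varepsilon=\eta(\varepsilon x)\,(V+\varepsilon\phi),\qquad\phi=h(x',x')\,Z\,(\psi-t).\tag{5.1}$$

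Thus $\phi=Y(\theta)V_s\,b$, where $b=s(\psi-t)$ and $Y=h(\theta,\theta)$. The function $Y$ is a spherical harmonic on $S^{m-1}$ with eigenvalue $2m$ and mean square $c_m=\frac2{m(m+2)}$. The mean of $|h\theta|^2$ is $1/m$.

We expand the integrand of $J_\varepsilon-\frac2pN_\varepsilon$ by means of (3.5)–(3.8). By Lemma 4.1 the cutoff produces an error $O(\varepsilon^m)$. The terms of order $\varepsilon$ are multiples of $Y$ and integrate to zero. What remains after the terms of order $1$ and $\varepsilon$ is bounded by $C\varepsilon^2(1+|x|)^{1-2m}$, which is integrable since $m\ge3$. The terms containing $L_1,L_2,L_3$ are odd in $x'$. By dominated convergence,

$$J_\varepsilon[v_\varepsilon]-\frac2pN_\varepsilon[v_\varepsilon]=\Big(1-\frac2p\Big)N_0+\varepsilon^2\langle\mathcal D_0+\mathcal D_1\rangle+o(\varepsilon^2),$$

where

$$\begin{aligned}\mathcal D_0&=\frac3mt^2V_s^2+\frac{1-\kappa}2V^2+\Big(\frac{s^2}{6m}-\frac{t^2}2\Big)\mathcal L,\\ \mathcal D_1&=4t\,h(\nabla'V,\nabla'\phi)+|\nabla\phi|^2-(p-1)t^{p/2-1}V^{p-2}\phi^2 .\end{aligned}\tag{5.2}$$

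In the same way $N_\varepsilon[v_\varepsilon]=N_0+O(\varepsilon^2)$. So by (4.1),

$$C_nN_\varepsilon[v_\varepsilon]^{2/p}=N_0+\frac2p\big(N_\varepsilon[v_\varepsilon]-N_0\big)+O(\varepsilon^4).$$

Hence (3.4) implies

$$\langle\mathcal D_0+\mathcal D_1\rangle\ge0.\tag{5.3}$$

We next compute $\langle\mathcal D_1\rangle$. Since $h$ is trace free, $h_{ij}V_{ij}=Y(V_{ss}-V_s/s)$. Two integrations by parts give

$$\langle4t\,h(\nabla'V,\nabla'\phi)\rangle=-4c_m\Big\langle t\Big(V_{ss}-\frac{V_s}s\Big)V_s\,b\Big\rangle=2c_m\Big\langle tV_s^2\Big(b_s+\frac{m+1}sb\Big)\Big\rangle .$$

Differentiating (4.1) in $s$ we find

$$-t^{-1}\operatorname{div}(t\nabla V_s)+\frac{m-1}{s^2}V_s=(p-1)t^{p/2-1}V^{p-2}V_s .$$

Testing this with $V_sb^2$ shows that the other two terms of $\mathcal D_1$ contribute

$$c_m\Big\langle V_s^2\Big(|\nabla b|^2+\frac{m+1}{s^2}b^2\Big)\Big\rangle .$$

Completing the squares we arrive at

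$$\langle\mathcal D_1\rangle=c_m\langle V_s^2\,\mathcal B[\psi]\rangle-\frac2m\langle t^2V_s^2\rangle,\tag{5.4}$$

where

$$\mathcal B[\psi]=(\psi+s\psi_s)^2+(m+1)\psi^2+s^2(1-\psi_t)^2 .$$

By Lemma 4.2 and (5.4), inequality (5.3) becomes

$$\mathcal E[\psi]:=\big\langle V_s^2\,(2\mathcal B[\psi]-s^2)\big\rangle\ge0.\tag{5.5}$$

For $\zeta=0$ we have $\mathcal E[\psi]=-\frac12\Gamma(\chi)$. If $n\ge7$, Lemma 4.4(b) contradicts (5.5).

If $4\le n\le6$, take $\psi_0=\frac12(t-1)$. Then $\mathcal E[\psi_0]\le0$ by Lemma 4.4(a). By (4.5), the derivative of $\mathcal E$ at $\psi_0$ in the direction $\zeta$ is

$$2\int\mu s^2\Big((t-1)\big((m+2)\zeta+s\zeta_s\big)-s^2\zeta_t\Big)dx=2\int\zeta\,(\tau-1)\,d\Pi .$$

Since $\tau<1$ near $\sigma=1$, this is negative for a suitable $\zeta$. A small multiple of this $\zeta$ makes $\mathcal E$ negative, again contradicting (5.5). $\square$

## 6 The three dimensional case

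For $n=3$ there is no extremal, and $C_3$ equals the Sobolev constant [BFL]. We use instead the Green function of the half space with pole $e=(0,0,1)$,

$$U=t^{1/2}V,\qquad V=\frac2{|x-e|\,|x+e|}.$$

We have $\operatorname{div}(t\nabla V)=0$ away from $e$. Moreover $U-|x-e|^{-1}$ is Lipschitz near $e$ and vanishes at $e$.

In the next lemma $\varepsilon$ is fixed, and we regard $J_\varepsilon$ as an integral over $\varepsilon^{-1}\Omega$. We write $r$ for the Euclidean distance to $e$, $B_\rho=\{r<\rho\}$, and $J_\varepsilon[v](X)$ for the integral over a set $X$.

**Lemma 6.1.** *Assume (3.4). Let $v$ be supported as in (3.4) and Lipschitz away from $e$. Suppose that near $e$ we have $u:=d^{1/2}v=r^{-1}+w$, with $w$ Lipschitz and $w(e)=0$. Then*

$$J^*_\varepsilon[v]:=\lim_{\rho\to0}\Big(J_\varepsilon[v](B_\rho^c)-\frac{4\pi}\rho\Big)\ge0 .$$

*Proof:* We use the identity

$$d|\nabla v|^2=|\nabla u|^2-\tfrac12\operatorname{div}(u^2\nabla\log d)+\Big(\tfrac12\Delta\log d+\frac1{4d^2}\Big)u^2.\tag{6.1}$$

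The flux of $u^2\nabla\log d$ through $\partial B_\rho$ is $O(\rho)$, and $|\nabla u|^2=r^{-4}+O(r^{-2})$. So the limit exists.

The functions $b_\lambda=(r^2+\lambda^2)^{-1/2}$ satisfy $\int_{\mathbb R^3}|\nabla b_\lambda|^2=C_3\|b_\lambda\|_6^2$. Let $\xi$ be a cutoff with small support, equal to $1$ near $e$, and put

$$u_\lambda=d^{1/2}v_\lambda=u+\xi\,(b_\lambda-r^{-1}).$$

By (6.1), for small fixed $\rho$ and $\lambda\to0$,

$$J_\varepsilon[v_\lambda]=J_\varepsilon[v](B_\rho^c)+\int_{\mathbb R^3}|\nabla b_\lambda|^2-\frac{4\pi}\rho+O(\rho)+o(1).$$

Since $|w|\le Cr$, we have $\int u_\lambda^6\ge\int_{\mathbb R^3}b_\lambda^6-O(\lambda^{-1})$, and the last integral is a multiple of $\lambda^{-3}$. Therefore $\|u_\lambda\|_6^2\ge\|b_\lambda\|_6^2-O(\lambda)$. Now apply (3.4), let $\lambda\to0$, and then let $\rho\to0$. $\square$

*Proof of Theorem 1.1 for $n=3$:* Define $v_\varepsilon$ in Fermi coordinates by (5.1), with the present $V$, with $Z=V_s/s$, and with

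$$\psi=\tfrac23t-\tfrac14|x| .$$

We make two modifications. First, we multiply $\phi$ by a radial cutoff which vanishes for $|x|\le2$ and equals $1$ for $|x|\ge3$. Second, we replace $u=d^{1/2}v_\varepsilon$ by $\xi U+(1-\xi)u$. Here $U$ is evaluated in Cartesian coordinates, and $\xi=\xi(r)$ is a cutoff supported in $B_{1/2}$ and equal to $1$ near $e$. Lemma 6.1 applies to the resulting function, which we still call $v_\varepsilon$.

For $\varepsilon=0$ an integration by parts gives $J_0[V](B_\rho^c)=4\pi/\rho+O(\rho)$. Thus $J_0^*[V]=0$.

Consider the contribution of $\{|x|\le3\}$ to $J_\varepsilon^*[v_\varepsilon]$. There $W_\varepsilon=O(\varepsilon^2)$, while $d$ and the Fermi chart depend smoothly on $\varepsilon$, with first order terms linear in $h$. Near $e$, by (6.1), $\varepsilon$ enters only through the coefficient of the integrable function $U^2$. The first order term of this contribution is thus a rotation invariant linear function of $h$, that is, a multiple of $\operatorname{tr}h=0$. So the contribution differs from its value at $\varepsilon=0$ by $O(\varepsilon^2)$.

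In $\{|x|\ge3\}$ we expand as in Section 5. The terms of order $\varepsilon$ integrate to zero. The cutoff and the third order terms contribute $O(\varepsilon^2)$. The term containing $\omega$ in (3.5) contributes $o(\varepsilon^2|\log\varepsilon|)$. In the second order terms we may replace $V=2|x|^{-2}+O(|x|^{-4})$ by its leading part, at a cost $O(\varepsilon^2)$. Therefore

$$J_\varepsilon^*[v_\varepsilon]=\big(4\langle\mathcal D_0+\mathcal D_1\rangle+o(1)\big)\,\varepsilon^2\log\frac1\varepsilon.\tag{6.2}$$

Here $\mathcal D_0$ and $\mathcal D_1$ are given by (5.2) with $m=2$, $V=|x|^{-2}$ and the nonlinear terms omitted. The bracket now denotes the integral over the unit half sphere with weight $t$, so that $\langle F(t)\rangle=2\pi\int_0^1F(t)\,t\,dt$.

Formula (5.4) remains valid with this meaning of the bracket. Indeed, $\operatorname{div}(t\nabla|x|^{-2})=0$. Each integration by parts in its proof discards the divergence of a field which is homogeneous of degree $-2$ and vanishes at $t=0$, and such a divergence has zero integral over the half sphere.

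On the half sphere $V=1$, $\mathcal L=4$ and $V_s^2=4(1-t^2)$. Also

$$\mathcal B[\psi]=\Big(\frac{2t}3-\frac{2-t^2}4\Big)^2+3\Big(\frac{2t}3-\frac14\Big)^2+(1-t^2)\Big(\frac13+\frac t4\Big)^2=\frac{t^3}6+\frac{71t^2}{48}-\frac{3t}2+\frac{79}{144}.$$

Since $c_2=\frac14$, we find

$$\langle\mathcal D_0\rangle=\pi\Big(\frac23-\frac\kappa2\Big),\qquad\langle\mathcal D_1\rangle=\pi\Big(\frac{47}{336}-\frac23\Big).$$

Then (6.2) becomes

$$J_\varepsilon^*[v_\varepsilon]=2\pi\Big(\frac{47}{168}-\kappa+o(1)\Big)\varepsilon^2\log\frac1\varepsilon .$$

By Lemmas 3.1 and 3.2, $\kappa=\frac13$ for the hyperbolic radius and $\kappa=\frac5{16}$ for the harmonic radius. Both exceed $\frac{47}{168}$. So $J_\varepsilon^*[v_\varepsilon]<0$ for small $\varepsilon$, contradicting Lemma 6.1. This completes the proof of (i) and (ii).

Finally, a compact connected hypersurface all of whose points are umbilic is a sphere, and (1.3) holds in a ball by Möbius invariance. This proves the last assertion of Theorem 1.1. $\square$

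**Remark.** The metric $g=4R^{-2}dx^2$ defined by the hyperbolic radius has scalar curvature $-n(n-1)$. In this metric (1.3) reads

$$\int\Big(|\nabla w|_g^2-\frac{(n-1)^2}4w^2\Big)dV_g\ge C_n\|w\|_{L^p(g)}^2 .$$

Thus, among bounded domains with smooth connected boundary, the sharp Poincaré–Sobolev inequality of hyperbolic space holds for $g$ only when $(\Omega,g)$ is hyperbolic space.
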